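# High-confidence mean estimation in ℓ_p, symmetric and general norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the mean of a random vector in $\mathbb R^d$ from $n$ samples, assuming only that its covariance is at most the identity. We determine the high-probability minimax error in $\ell_p$, which was left open by Aden-Ali, Cherapanamjeri, Høgsgaard, Larsen and Zhivotovskiy. More generally, once $n\ge\log(d/\delta)$, one estimator attains the Gaussian rate with confidence $1-\delta$ in all symmetric norms simultaneously. For arbitrary norms, the number of samples needed to reach the Gaussian rate is $d^{1-o(1)}$. The estimators adapt the level-dependent truncation of a chain introduced by Mendelson and Zinn.

## 1. The problem and previous results

Let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^d$, with unknown mean $\mu$ and covariance $\preceq I$. For a norm $\|\cdot\|$ and $0<\delta\le1/4$, let $R(\|\cdot\|,n,\delta)$ be the infimum of those $r$ for which some estimator satisfies
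$$\Pr(\|\hat\mu-\mu\|>r)\le\delta$$
under every such law. All our lower bounds on $R$ use covariance exactly $I$, so the results also hold for that smaller class.

We write $|\cdot|$ for the Euclidean norm and $c,C$ for positive absolute constants. Put
$$L=\log(1/\delta),\qquad w=\mathbb E\|G\|\ \text{ for } G\sim N(0,I),\qquad \sigma=\max_{|x|\le1}\|x\|.$$
For Gaussian data the minimax error has order $(w+\sigma\sqrt L)/\sqrt n$ (Depersin and Lecué [5]). We call this the *Gaussian rate*.

The best previous results under a covariance assumption alone are the following.

- Lugosi and Mendelson [8] attained the Gaussian rate in the Euclidean norm.
- For general norms, Lugosi and Mendelson [9], refined in [5], obtained a bound containing the Rademacher average $\mathbb E\|n^{-1}\sum_i\varepsilon_i(X_i-\mu)\|$. This term can exceed $w/\sqrt n$ by a power of $d$.
- Aden-Ali et al. [1] determined the minimax *expected* error in every $\ell_p$, and the high-probability error in $\ell_\infty$. They showed that the Gaussian rate fails for very small $n$, and holds in expectation once $n\gtrsim\log d$. They also showed that projection-based median-of-means is suboptimal, and that coordinatewise median-of-means is suboptimal at high confidence.

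The authors of [1] state that "the full high probability minimax picture for $\ell_p$ norms remains unclear". They note that existing chaining estimators, such as that of Bartl and Mendelson [2], do not provide it. They also leave the theory for general norms open.

## 2. New results

A norm is *symmetric* if it is invariant under permutations and sign changes of the coordinates. Let $v_1^*\ge\dots\ge v_d^*$ be the sorted absolute coordinates of $v$. We use the sorted $\ell_1$ norm familiar from sparse regression [3]:
$$\Lambda(v)=\sum_{j=1}^d v_j^*\sqrt{\log(ed/j)}.$$

**Theorem 1 (symmetric norms).** Let $n\ge\log(d/\delta)$. There is an estimator, depending only on $n,d,\delta$, such that with probability at least $1-\delta$,
$$|\langle v,\hat\mu-\mu\rangle|\le C\,\frac{\Lambda(v)+\sqrt L\,|v|}{\sqrt n}\qquad\text{for all }v\in\mathbb R^d.\tag{1}$$
On this event, every symmetric norm satisfies $\|\hat\mu-\mu\|\le C(w+\sigma\sqrt L)/\sqrt n$. This is minimax optimal, up to an absolute constant, for each such norm.

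For $\ell_p$ we treat all sample sizes. Put
$$\bar p=\min\{p,\max(1,\log d)\},\qquad N=2\lceil n/2\rceil,\qquad p_n=\min\{\bar p,N\},$$
$$\rho=d^{1/p_n}\sqrt{\frac{p_n}{n}}+\sqrt{\frac Ln}.$$

**Theorem 2 ($\ell_p$ norms).** For all $n,d\ge1$, $2\le p\le\infty$ and $0<\delta\le1/4$,
$$c\,\delta^{-1/(4n)}\rho\le R(\ell_p,n,\delta)\le C\,\delta^{-12/n}\rho.$$
In particular, $R(\ell_p,n,\delta)\asymp\rho$ whenever $\delta\ge e^{-n}$.

The range $\delta\ge e^{-O(n)}$ is the whole range in which sub-Gaussian estimation is possible, even for $d=1$ [6]. For smaller $\delta$, the two bounds match after multiplying $n$ by 48.

For example, take $p=4$ and $n\asymp L\asymp\sqrt d$. The worst-case guarantee from [9] is at least of order $d^{1/8}$, and the usual guarantee for coordinatewise median-of-means is $d^{1/4}$. Theorem 2 shows that the true error has order $1$.

These theorems might suggest that about $\log d$ samples suffice for the Gaussian rate in any norm. That is false. Define
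$$\Gamma(d,n)=\sup_{\text{norms on }\mathbb R^d}\frac{R(\|\cdot\|,n,1/4)}{w/\sqrt n}.$$

**Theorem 3 (general norms).**

(a) For every norm and every $n\ge L$,
$$R\le C\big(w\sqrt{1+d/n}+\sigma\sqrt L\big)/\sqrt n.$$

(b) For large $d$ and $1\le n\le d$,
$$\log\Gamma(d,n)\ge\tfrac12\big(\sqrt{\log d}-\sqrt{\log n}\big)^2-C\sqrt{\log d\,\log\log d}.$$
Moreover, $\Gamma(d,n)\ge\log d$ whenever $n\le d\exp(-C\sqrt{\log d\,\log\log d})$.

(c) For large $d$ there is a norm on $\mathbb R^d$ with the following property. For every $n\ge d^{1/3}$ and every estimator, there is a law, with covariance $\Sigma$ say, under which
$$\|\hat\mu-\mu\|\ge \frac{c\,d^{1/6}}{\sqrt{\log d}}\cdot\frac{\mathbb E\|\Sigma^{1/2}G\|}{\sqrt n}$$
with probability at least $1/2$.

Part (a) is a short consequence of the methods of [2, 8, 10], included to show that (b) is nearly tight. Together, (a) and (b) place the threshold for the Gaussian rate at $d^{1-o(1)}$. They also give $\Gamma(d,n)=d^{1/2-o(1)}$ for $n=d^{o(1)}$. Part (c) says that if the covariance is unknown, no sample size suffices to reach the Gaussian rate of the true covariance uniformly over all laws.

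**Method.** To prove a central limit theorem for pre-Gaussian classes, Mendelson and Zinn [10] write each function as a chain and truncate each link at a height set by its level. The modified function is close to the original in $L_1$, and the modified empirical process has Gaussian size.

Applied directly to linear functionals, this requires centring the data to constant Euclidean accuracy, which costs about $d$ samples. We instead truncate the *coordinates inside each link*, so centring is needed only in $\ell_\infty$. This can destroy the variance bound on which high-confidence estimates normally rest. Lemma 5 shows that $L_1$-closeness is an adequate substitute.

## 3. Two lemmas

Write $[y]_\tau=\max(-\tau,\min(y,\tau))$. The first lemma is the single-link estimate underlying [10].

**Lemma 4.** Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. with $\mathbb E\xi^2\le2a^2$. Let $x\ge1$ and $\tau=a\sqrt{n/x}$. Then
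$$\mathbb E|\xi-[\xi]_\tau|\le2a\sqrt{x/n}.$$
For $n/2\le m\le n$ and $u\ge1$,
$$\Pr\Big(\Big|\frac1m\sum_{i\le m}[\xi_i]_\tau-\mathbb E[\xi]_\tau\Big|>6ua\sqrt{x/n}\Big)\le2e^{-ux}.$$

*Proof.* The first claim follows from $|y-[y]_\tau|\le y^2/\tau$. By Bernstein's inequality, outside an event of probability $2e^{-ux}$, the deviation is at most
$$\sqrt{4a^2ux/m}+\frac{4\tau ux}{3m}\le6ua\sqrt{x/n}.\qquad\square$$

Given $n$ observations, put $k=\min(n,\lceil L\rceil)$ and $h=\lfloor n/k\rfloor$. Form $k$ disjoint blocks of size $h$, and note that $kh\ge n/2$. The *block median* of a function is a median of its $k$ block averages. The symmetrization step in the next proof follows [9].

**Lemma 5.** Let $Z,Z_1,\dots,Z_n$ be i.i.d. with covariance $\preceq I$. Let $T$ be a finite set of vectors of Euclidean length at most $\sigma$. Suppose functions $(f_v)_{v\in T}$ satisfy
$$\max_{v\in T}\mathbb E|f_v(Z)-\langle v,Z\rangle|\le\alpha,\tag{A}$$
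$$\mathbb E\max_{v\in T}\Big|\frac1m\sum_{i\le m}f_v(Z_i)-\mathbb Ef_v(Z)\Big|\le\alpha\qquad(n/2\le m\le n).\tag{B}$$
Then, with probability at least $1-\delta/2$, their block medians $M(v)$ satisfy
$$\max_{v\in T}|M(v)-\langle v,\mathbb EZ\rangle|\le C\delta^{-2/n}\big(\alpha+\sigma\sqrt{L/n}\big).$$

*Proof.* Let $F_b(v)$ be the average of $f_v$ on block $b$, and let $H_b=F_b-\mathbb EF_b$. Comparing with the block average of $\langle v,Z\rangle$ and using (A) gives
$$\mathbb E|H_b(v)|\le\sigma/\sqrt h+2\alpha,\qquad |\mathbb EF_b(v)-\langle v,\mathbb EZ\rangle|\le\alpha.$$
Let $\varepsilon_b$ be independent random signs. Symmetrization, contraction and desymmetrization [7, Chapters 4 and 6], followed by (B), give
$$\mathbb E\max_v\sum_b\big(|H_b(v)|-\mathbb E|H_b(v)|\big)\le2\,\mathbb E\max_v\sum_b\varepsilon_bH_b(v)\le4\,\mathbb E\max_v\Big|\sum_bH_b(v)\Big|\le4k\alpha.$$
Therefore
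$$\mathbb E\max_v\frac1k\sum_b|F_b(v)-\langle v,\mathbb EZ\rangle|\le\eta:=7\alpha+\sigma/\sqrt h.$$

For $u>2$, define
$$Q=\max_v\#\{b:|F_b(v)-\langle v,\mathbb EZ\rangle|>u\eta\}.$$
Then $\mathbb EQ\le k/u$. Let $Q_b$ be the same maximum with block $b$ omitted. We have $0\le Q-Q_b\le1$ and $\sum_b(Q-Q_b)\le Q$.

Any function of independent variables with these two properties satisfies $\log\mathbb Ee^{\lambda Q}\le(e^\lambda-1)\mathbb EQ$. This is the self-bounding inequality [4, Theorem 6.12]. Taking $e^\lambda=u/2$ yields
$$\Pr(Q\ge k/2)\le(2e/u)^{k/2}.$$
Choose $u=2e(2/\delta)^{2/k}\le C\delta^{-2/n}$. With probability at least $1-\delta/2$ we have $Q<k/2$, so every median is within $u\eta$ of its target. Finally, $1/h\le4L/n$. $\square$

## 4. Symmetric norms

### The truncated chain

Order the coordinates of $v$ by decreasing magnitude, breaking ties by index. For $0\le s\le\log_2d$, let $J_s(v)$ be the coordinates with ranks in $[2^s,2^{s+1})$. The restrictions of $v$ to these sets are the links of a chain from $0$ to $v$.

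Given $B\ge1$, define
$$x_s=\log(ed/2^s),\qquad \tau_s=B\sqrt{n/x_s},\qquad f_v(z)=\sum_s\sum_{j\in J_s(v)}v_j\,[z_j]_{\tau_s}.\tag{2}$$

**Lemma 6.** If $\mathbb EZ(j)^2\le2B^2$ for every coordinate $j$, then the functions (2) satisfy (A) and (B) with $\alpha=36B\max_{v\in T}\Lambda(v)/\sqrt n$.

*Proof.* Comparing level $s$ with the terms $2^{s-1}<j\le2^s$ of $\Lambda(v)$ gives
$$\sum_s2^sv^*_{2^s}\sqrt{x_s}\le2\Lambda(v).\tag{3}$$
The set $J_s(v)$ has at most $2^s$ elements, and $|v_j|\le v^*_{2^s}$ on it. Lemma 4 and (3) give
$$\mathbb E|f_v(Z)-\langle v,Z\rangle|\le4B\Lambda(v)/\sqrt n,$$
which proves (A).

For (B), put
$$U_{s,j}=\frac{\big|m^{-1}\sum_{i\le m}[Z_i(j)]_{\tau_s}-\mathbb E[Z(j)]_{\tau_s}\big|}{6B\sqrt{x_s/n}}.$$
Integrating the tail bound of Lemma 4 gives $\mathbb E(U_{s,j}-2)_+\le2e^{-2x_s}=2(2^s/(ed))^2$. Hence
$$U:=2+\sum_s2^{-s}\sum_{j\le d}(U_{s,j}-2)_+$$
satisfies $\mathbb EU\le2+4/e^2\le3$. No independence between coordinates is used.

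Every set $J$ of at most $2^s$ coordinates satisfies $\sum_{j\in J}U_{s,j}\le2^sU$. By (3), the deviation in (B) is therefore at most $12BU\Lambda(v)/\sqrt n$, simultaneously for all $v$. $\square$

### Centring

Let $\nu$ be the coordinatewise median of $m$ observations. For each $j$, at least $\lceil m/2\rceil$ observations satisfy $|X_i(j)-\mu_j|\ge|\nu_j-\mu_j|$. Thus
$$|\nu_j-\mu_j|^{2\lceil m/2\rceil}\le\sum_{|A|=\lceil m/2\rceil}\ \prod_{i\in A}(X_i(j)-\mu_j)^2.$$
Taking expectations gives the following bound, also used in [1]:
$$\|\nu_j-\mu_j\|_{L_{2\lceil m/2\rceil}}\le2.\tag{4}$$

### The estimator

Fix a symmetric norm, $n\ge2$ and $B\ge1$. Put $n'=\lfloor n/2\rfloor\ge n/3$. Choose a finite subset $T$ of the dual unit ball such that $\max_{v\in T}\langle v,x\rangle\ge\|x\|/2$ for all $x$. All its vectors have Euclidean length at most $\sigma$.

1. Let $\nu$ be the coordinatewise median of the first $n'$ observations.
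2. Define $f_v$ by (2), with $n'$ in place of $n$. On the next $n'$ observations, compute the block median $\widehat M(v)$ of $f_v(X_i-\nu)$.
3. Output $\hat\mu=\nu+\hat x$, where $\hat x$ minimizes $\max_{v\in T}|\widehat M(v)-\langle v,x\rangle|$ over $x$.

Write $\mu-\nu=b'+b''$, where $b''$ retains the coordinates of magnitude greater than $B$.

**Proposition 7.** Conditionally on $\nu$, with probability at least $1-\delta/2$,
$$\|\hat\mu-\mu\|\le C\delta^{-2/n'}\,\frac{B\max_{v\in T}\Lambda(v)+\sigma\sqrt L}{\sqrt n}+8\|b''\|.\tag{5}$$

*Proof.* The vectors $Z_i=X_i-\mu+b'$ have mean $b'$ and covariance $\preceq I$. Their coordinates have second moments at most $1+B^2\le2B^2$. Lemmas 5 and 6 therefore apply to the block medians $M(v)$ of $f_v(Z_i)$.

The vectors actually used by the estimator are $X_i-\nu=Z_i+b''$. Truncation is 1-Lipschitz and the norm is invariant under sign changes, so
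$$|f_v(z+b'')-f_v(z)|\le\sum_j|v_j||b''_j|\le\|b''\|.$$
Consequently
$$E:=\max_{v\in T}|\widehat M(v)-\langle v,\mu-\nu\rangle|\le\max_{v\in T}|M(v)-\langle v,b'\rangle|+2\|b''\|.$$
Minimality of $\hat x$ gives $\max_{v\in T}|\langle v,\hat\mu-\mu\rangle|\le2E$. Hence $\|\hat\mu-\mu\|\le4E$. $\square$

We also need the standard fact that, for a symmetric norm,
$$\Lambda(v)\le Cw\qquad\text{for every }v\text{ in the dual unit ball}.\tag{6}$$
To verify it, take $m$ disjoint groups of $\lfloor d/m\rfloor$ coordinates and select the largest $|G_j|$ in each. This gives
$$\sum_{j\le m}\mathbb EG_j^*\ge cm\sqrt{\log(ed/m)}\ge c'\sum_{j\le m}\sqrt{\log(ed/j)}.$$
Summation by parts yields $\Lambda(v)\le C\,\mathbb E\sum_jv_j^*G_j^*$. By symmetry, $\sum_jv_j^*G_j^*\le\|G\|$, which proves (6).

**Proof of Theorem 1.** Take $B=4e^3$. By (4),
$$\Pr(b''\ne0)\le d(2/B)^{n'}\le\delta/2.$$
Also $\delta^{-2/n'}\le e^6$.

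Apply Proposition 7 to the symmetric norm whose dual norm is $\Lambda(v)+\sqrt L|v|$. For this norm, $\max_T\Lambda\le1$ and $\sigma\sqrt L\le1$. So with probability at least $1-\delta$ the error in this norm is at most $C/\sqrt n$, which is exactly (1).

For any other symmetric norm, take the supremum of (1) over its dual ball and use (6). Optimality is (7) below. $\square$

## 5. Proof of Theorem 2

For $p\ge2$ we have $\sigma=1$ and $w\asymp d^{1/\bar p}\sqrt{\bar p}$.

### Upper bound

Suppose first that $\bar p\ge n/6$, so that $p_n\ge n/6$. Use the coordinatewise median $\nu$ of all the observations. By (4), $\mathbb E\|\nu-\mu\|_N^N\le2^Nd$. With probability at least $1-\delta$,
$$\|\nu-\mu\|_p\le d^{1/p_n-1/N}\|\nu-\mu\|_N\le2d^{1/p_n}\delta^{-1/N}\le C\delta^{-1/n}\rho.$$

Now suppose $\bar p<n/6$. Then $p_n=\bar p$ and $n'\ge2\bar p$. Use Proposition 7 with $B=2e^2(2/\delta)^{2/n'}$. By (4),
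$$\mathbb E\|b''\|_{\bar p}^{\bar p}\le d\,2^{n'}B^{\bar p-n'}\le d\,2^{\bar p}(2/B)^{n'/2}=d\,2^{\bar p}e^{-n'}\delta/2.$$
Thus, with probability at least $1-\delta/2$,
$$\|b''\|_p\le\|b''\|_{\bar p}\le2d^{1/\bar p}e^{-n'/\bar p}\le2d^{1/\bar p}\sqrt{\bar p/n'}.$$
Together with (5) and (6), this gives error at most $C\delta^{-4/n'}\rho\le C\delta^{-12/n}\rho$, with probability at least $1-\delta$.

### Lower bound

We use three families of laws, each with covariance $I$. The first two apply to every norm.

*Gaussian laws* (cf. [5]). Give $\mu$ the prior $N(0,I/n)$. The posterior is Gaussian with covariance $I/(2n)$. Anderson's inequality says that translating a symmetric convex set cannot increase its centred Gaussian measure. Hence every estimator satisfies
$$\Pr(\|\hat\mu-\mu\|>r)\ge\Pr(\|G\|>r\sqrt{2n}).$$
The median of a Gaussian norm is comparable to its mean [7, Chapter 3], so $\Pr(\|G\|>cw)>1/2$. A one-dimensional marginal gives $\Pr(\|G\|>c\sigma\sqrt L)>\delta$. Thus
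$$R\ge c(w+\sigma\sqrt L)/\sqrt n.\tag{7}$$

*Scale mixtures.* Put $t=(2\delta)^{1/n}$ and $X=\mu+\xi G/\sqrt t$, where $\xi$ is an independent Bernoulli$(t)$ variable. With probability $2\delta$, all $n$ copies of $\xi$ equal one. Conditionally on this event, the previous argument, rescaled, gives error exceeding $cw/\sqrt{tn}$ with probability greater than $1/2$. So
$$R\ge c\,\delta^{-1/(2n)}w/\sqrt n.\tag{8}$$

*Two-point coordinates.* This recovers the $\ell_\infty$ obstruction of [1]. Suppose that $t=(4\delta/d)^{2/N}\le1/4$, and put $A=(4t(1-t))^{-1/2}$. Choose $\theta$ uniformly from $\{-1,1\}^d$. Let the coordinates of $X$ be independent, with $X(j)=-\theta_jA$ with probability $t$ and $X(j)=\theta_jA$ otherwise. Each has variance one, and its mean has sign $\theta_j$ and magnitude at least $1/(4\sqrt t)$.

The Bayes rule for recovering $\theta$ is coordinatewise majority, with ties broken at random. It errs independently in each coordinate with probability at least $\frac12t^{N/2}=2\delta/d$. Its failure probability is therefore at least $1-e^{-2\delta}>\delta$. An estimate with $\ell_p$ error below $1/(4\sqrt t)$ recovers $\theta$. Hence
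$$R(\ell_p,n,\delta)\ge c(d/\delta)^{1/N}\qquad\text{if }(4\delta/d)^{2/N}\le1/4.\tag{9}$$

We now treat the two terms of $\rho$. If $p_n=\bar p$, then (8) gives the required bound for the first term. Otherwise $p_n=N<\bar p\le\log d$. In that case (9) applies and gives it, since $N\le2n$.

For the second term, use (7) if $L\le4n$. If $L>4n$, then (9) applies and gives
$$R\ge c\,\delta^{-1/(2n)}\ge c'\delta^{-1/(4n)}\sqrt{L/n}.\qquad\square$$

## 6. Proof of Theorem 3

### (a) The upper bound

Apply Theorem 2 with $p=2$ to the first $n'$ observations. With probability at least $1-\delta/2$, the resulting estimate $\nu$ satisfies
$$|\mu-\nu|\le B:=C\sqrt{1+d/n}.$$
Condition on such a $\nu$ and put $Z=X-\nu$. Then $\mathbb E\langle y,Z\rangle^2\le2B^2|y|^2$ for all $y$.

Choose $T$ as in Section 4, containing $0$. Talagrand's majorizing measure theorem [11] gives maps $\pi_s:T\to T$ with at most $2^{2^s}$ values, such that $\pi_0=0$, $\pi_s$ is eventually the identity, and
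$$\max_{v\in T}\sum_{s\ge1}2^{s/2}|\Delta_sv|\le Cw,\qquad \Delta_sv=\pi_sv-\pi_{s-1}v.$$
Following [10], set
$$f_v(z)=\sum_{s\ge1}[\langle\Delta_sv,z\rangle]_{\tau(s,v)},\qquad \tau(s,v)=B|\Delta_sv|\sqrt{n'/2^s}.$$

Apply Lemma 4 to each nonzero link, with $a=B|\Delta_sv|$ and $x=2^s$. Level $s$ has at most $e^{2\cdot2^s}$ links. Let $U$ be the largest deviation of any link, in units of $6a\sqrt{x/n'}$. For $u\ge3$,
$$\Pr(U>u)\le\sum_{s\ge1}2e^{(2-u)2^s},$$
so $\mathbb EU\le C$. Summing along the chain proves (A) and (B) with $\alpha=CBw/\sqrt n$. Lemma 5 and Step 3 of the estimator complete the proof. $\square$

### (b) An isotropic obstruction from Reed–Muller codes

We use the two properties behind local correction of Reed–Muller codes (see [12]). A random affine flat covers all pairs of points equally often, which will give isotropy. A low-degree polynomial has few degrees of freedom on a flat, so each observation will reveal little.

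We claim that, for integers $1\le k<m$,
$$\Gamma(d,n)^2\ge\frac{c\,\beta^{m-k}}{\log d},\qquad\text{where }\ \beta=\frac{d^{1/m}}{100\,m\,n^{1/k}}.\tag{10}$$
Since $\Gamma\ge c$ by (7), we may assume $\beta\ge1$.

**Parameters.** Let $q$ be the largest power of two not exceeding $d^{1/m}$. Put
$$j=m-k,\qquad d'=q^m,\qquad b=q^j,\qquad D_r=\binom{m+r}{m},\qquad S_r=\binom{j+r}{j}.$$
Let $r\ge1$ be the least integer with $D_r>nS_r$. By minimality,
$$n\ge D_{r-1}/S_{r-1}\ge(1+(r-1)/m)^k.$$
So $r\le mn^{1/k}$, and
$$q\ge50\beta r,\qquad D_r\le(m+1)D_{r-1}\le(m+1)nS_{r-1}\le2mnr^j.\tag{11}$$

**The norm.** Index $d'$ of the coordinates by $\mathbb F_q^m$. Let $V$ be the space of polynomials over $\mathbb F_q$ in $m$ variables with total degree at most $r$. It has dimension $D_r$.

Fix a nontrivial additive character $\chi:\mathbb F_q\to\{-1,1\}$. For $f\in V$, define the unit vector $u_f$ by $u_f(x)=\chi(f(x))/\sqrt{d'}$, with zeros in the unused coordinates. Set
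$$\|y\|=\max\Big\{\max_{f\in V}|\langle u_f,y\rangle|,\ |y|/\sqrt d\Big\}.$$
The Gaussian maximal inequality, (11) and $m\log q\le\log d$ give
$$w^2\le CD_r\log q\le Cnr^j\log d.\tag{12}$$

**The laws.** Let $A$ be a uniformly random affine $j$-flat in $\mathbb F_q^m$. Define a random vector in $\mathbb R^{d'}$ by
$$Y(x)=\sqrt{d'/b}\ \chi(f(x))\,\mathbf 1_{\{x\in A\}}.$$
A point lies in $A$ with probability $b/d'$. Two distinct points both lie in $A$ with probability $b(b-1)/(d'(d'-1))$. Therefore
$$\mathbb EY=\sqrt b\,u_f,\qquad \operatorname{Cov}Y=\kappa(I-u_fu_f^{\mathsf T}),\qquad \kappa=\frac{d'-b}{d'-1}\in(0,1].$$
Let $\xi$ be independent of $A$ and uniform on the two values $\sqrt{1/\kappa-1/b}\pm1/\sqrt b$. Then $\mathbb E\xi^2=1/\kappa$ and $\operatorname{Var}\xi=1/b$, so
$$\operatorname{Cov}(\xi Y)=(I-u_fu_f^{\mathsf T})+u_fu_f^{\mathsf T}=I.$$
Let $X$ be $\xi Y$, with independent standard Gaussians in the unused coordinates. Its covariance is exactly $I$. Its mean is $\mu_f=hu_f$, where $h=\sqrt{b/\kappa-1}\ge\sqrt{b/2}$.

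**Indistinguishability.** Choose $f$ uniformly from $V$. Besides the observations, reveal the multipliers $\xi_i$, the flats $A_i$ and the restrictions $f|_{A_i}$.

The posterior of $f$ is uniform on a coset of the space $V_0$ of polynomials vanishing on all $n$ flats. Each flat imposes at most $S_r$ linear conditions. Since $D_r>nS_r$, there is a nonzero $g_0\in V_0$. It has a zero, so it is nonconstant.

Let $f'$ be a conditionally independent draw from the posterior. Then $f-f'$ is uniform on $V_0$. Let $x,y$ be independent uniform points of $\mathbb F_q^m$. Conditionally on the revealed data, orthogonality of characters and the Schwartz–Zippel lemma give
$$\mathbb E\langle u_f,u_{f'}\rangle^2=\Pr_{x,y}\big(g(x)=g(y)\text{ for all }g\in V_0\big)\le\Pr_{x,y}\big(g_0(x)=g_0(y)\big)\le\frac rq\le\frac1{50}.$$
Hence $\Pr(\langle u_f,u_{f'}\rangle\ge1/2)\le4/50$.

Suppose an estimator is within $h/4$ of $\mu_f$ with probability at least $3/4$. By conditional independence and Jensen's inequality, it is within $h/4$ of both $\mu_f$ and $\mu_{f'}$ with probability at least $9/16$. On that event,
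$$h(1-\langle u_f,u_{f'}\rangle)\le\|\mu_f-\mu_{f'}\|\le h/2.$$
This contradicts the previous bound. So $R\ge h/4\ge cq^{j/2}$, and (11) and (12) give (10).

**Choice of $m$ and $k$.** Put
$$\ell=\log d,\qquad a=\log n,\qquad H=\sqrt{\ell\log\ell},\qquad m=\big\lceil\sqrt{\ell/\log\ell}\,\big\rceil.$$
Then $\ell/m\le H$ and $m\log(100m)\le CH$.

Let $t_0=\sqrt{a/\ell}$, $k=\max(1,\lceil mt_0\rceil)$ and $t=k/m$. Thus $t_0\le t\le t_0+1/m$. If $k=m$, then $\ell(1-t_0)^2\le H$, and the first assertion of (b) follows from $\Gamma\ge c$. Otherwise
$$(m-k)\Big(\frac\ell m-\frac ak\Big)=(1-t)\Big(\ell-\frac at\Big)\ge\ell(1-t_0)^2-\frac\ell m,$$
and it follows from (10).

For the second assertion take $k=m-1$. If $\ell-a\ge C_0H$, then
$$\log\beta=\frac{\ell-a-\ell/m}{m-1}-\log(100m)\ge(C_0-1)\log\ell-\log(100m).$$
For a large absolute constant $C_0$, (10) gives $\Gamma\ge\ell$. $\square$

### (c) Unknown covariance

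Let $a=\lfloor d^{1/3}\rfloor\ge12$. There are $2^a$ functions $f:[a^2]\to[a]$, any two of which agree on at most $6a$ inputs. Indeed, for independent uniformly random functions, a given pair fails this with probability at most $2^{-6a}$ by Chernoff's bound.

Regard the graphs $S_f\subset[a^2]\times[a]$ as sets of coordinates, and define
$$\|y\|=\max\Big\{|y|,\ \max_f\Big|\sum_{j\in S_f}y_j\Big|\Big\}.$$
Put $t=a/(4n\log_2a)\le1$. Under $P_f$, let $X=0$ with probability $1-t$. Otherwise let $X$ be the basis vector $e_J$, with $J$ uniform on $S_f$. Distinct means are at distance at least $t(1-6/a)\ge t/2$.

The covariance $\Sigma_f$ is dominated by $(t/a^2)\operatorname{diag}(\mathbf 1_{S_f})$. For a centred Gaussian vector with this diagonal covariance:

- the expected Euclidean norm is at most $\sqrt t$;
- the sum over $S_f$ has variance $t$;
- each of the other $2^a-1$ sums has variance at most $6t/a$.

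Therefore $\mathbb E\|\Sigma_f^{1/2}G\|\le C\sqrt t$.

Let $P_0$ be the analogous law with $J$ uniform on all of $[a^2]\times[a]$. The relative entropy of $P_f^{\otimes n}$ with respect to $P_0^{\otimes n}$ is $nt\log_2a=a/4$ bits. By Fano's inequality, any rule misidentifies a uniformly chosen $f$ with probability at least $1-(a/4+1)/a\ge1/2$.

So, under some $P_f$, the estimation error is at least $t/4$ with probability at least $1/2$. The ratio of $t/4$ to $\mathbb E\|\Sigma_f^{1/2}G\|/\sqrt n$ is at least
$$c\sqrt{nt}\ge c'd^{1/6}/\sqrt{\log d}.\qquad\square$$

## 7. What is not settled

Our estimators are not claimed to be computationally efficient. When $L/n\to\infty$, Theorem 2 does not identify the best constant in the exponent of $\delta$. Theorem 3 leaves a factor $\exp(O(\sqrt{\log d\,\log\log d}))$ in the sample-size threshold, and we do not claim that the exponent $1/6$ in part (c) is optimal.
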